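\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newenvironment{tbox}{\begin{tcolorbox}[breakable,arc=0pt,boxrule=1pt,colback=white]}{\end{tcolorbox}}
\newcommand{\algname}[1]{\underline{\textbf{\textsc{#1}}}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\rsp}{\mathsf{RSP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\col}{\operatorname{col}}
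\newcommand{\size}{\operatorname{size}}
\newcommand{\merge}{\operatorname{merge}}
\newcommand{\half}{\operatorname{half}}
\newcommand{\ns}[1]{\lVert #1\rVert_\sigma}

\title{Restricted Shortest Paths with $k$ Resources\\in Deterministic $\Ot(m/\eps^{k-1})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the restricted shortest paths problem with $k$ resources, every edge of an $n$-vertex $m$-edge directed graph has a length and $k-1$ costs, all non-negative. For each target we want a shortest path from a given source that keeps every cost within its threshold.

\cite{Ash26} recently approximated all $k$ resources within $1+\eps$ in deterministic time $\Ot(m\log(nW)/\eps^{4k+1})$, where $W$ is the aspect ratio of the lengths. For every fixed $k$, we give a deterministic algorithm with the same guarantee that runs in \emph{strongly polynomial} time $\Ot(m/\eps^{k-1})$. For two resources, this replaces $\Ot(m\log(nW)/\eps^9)$ by $\Ot(m/\eps)$. Up to logarithmic factors, the new bound is what the textbook dynamic program takes when the costs are already integers and the thresholds are $1/\eps$.

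For integer lengths, the error in the length can be removed entirely, at the price of a factor polylogarithmic in the largest length.
\end{abstract}

\textbf{AI Statement. } This paper, including its proofs, was produced by an AI system.

\section{Introduction}

A route is seldom judged by one number. It may have to be short while also respecting limits on price, delay and fuel. The restricted shortest paths ($\rsp$) problem is the basic model of such requirements.

An instance of $\rsp$ with $k$ resources consists of a directed graph $G=(V,E)$, a source $s$, non-negative edge \emph{lengths} $\ell$, non-negative edge \emph{costs} $c_1,\dots,c_{k-1}$, and positive thresholds $C_1,\dots,C_{k-1}$. For $t\in V$, let $\OPT(t)$ be the least length of an $(s,t)$-path $P$ with $c_l(P)\le C_l$ for all $l$, or $\infty$ if there is none. Computing $\OPT(t)$ is NP-hard already for $k=2$~\cite{GJ79}.

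When the costs are integers and the thresholds are $1/\eps$, a dynamic program over cost vectors solves the problem in $\Ot(m/\eps^{k-1})$ time (see \cite{Jok66} for $k=2$). An algorithm that tolerates relative error $\eps$ works at the same resolution, so one may hope for the same running time on arbitrary weights. The obstacle is that rounding errors pile up along a path. We show that preventing this costs only logarithmic factors.

\subsection*{Prior Work}

We compare algorithms using the following terminology.

\begin{definition}
An algorithm for single-source $\rsp$ is \emph{$(\alpha,\beta)$-approximate} if it outputs an estimate $D(t)\le\alpha\cdot\OPT(t)$ for each $t\in V$, such that every finite $D(t)$ has a \emph{witness}: an $(s,t)$-path $P$ with $\ell(P)\le D(t)$ and $c_l(P)\le\beta C_l$ for all $l$.
\end{definition}

The classical schemes round each edge to a multiple of $\eps/n$ times the threshold. For $k=2$, following \cite{Has92}, this gives $\Ot(mn/\eps)$ time both for a single-source $(1,1+\eps)$-approximation~\cite{GRKL01} and for a single-pair $(1+\eps,1)$-approximation~\cite{LR01}. For general $k$, the running times of such schemes are of order $m(n/\eps)^{k-1}$, up to logarithmic factors~\cite{XZTT08,TZ09}. Approximations that are exact in one criterion are studied in general in \cite{HBRTV21}.

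For $k=2$, the $mn$ bound was first beaten by randomized $(1+\eps,1+\eps)$-approximate algorithms, in \cite{Ber12} for undirected graphs and in \cite{ABK25} for directed graphs. The work closest to ours is \cite{Ash26}, which measures every resource with a Poisson clock of $\Theta(\eps^{-2})$ ticks. It obtains a deterministic $(1+\eps,1+\eps)$-approximation in time $\Ot(m\log(nW)/\eps^9)$ for $k=2$, and $\Ot(m\log(nW)/\eps^{4k+1})$ for general $k$, where $W$ is the aspect ratio of the lengths. It leaves open whether a strongly polynomial single-source algorithm can run in near-linear time, or even in time below $mn$.

\subsection*{Our Results}

Throughout, $k\ge2$ is fixed, $O(\cdot)$ hides factors depending on $k$, and $\Ot(\cdot)$ also hides polylogarithmic factors. Our main result lowers the exponent of $1/\eps$ from $4k+1$ to $k-1$ and removes the aspect ratio. Moreover, the accuracy of the length enters only through a logarithm.

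\begin{theorem}\label{thm:main}
Let $\eps,\eta\in(0,1)$. Single-source $\rsp$ with $k$ resources and arbitrary non-negative real weights has a deterministic $(1+\eta,1+\eps)$-approximate algorithm with running time
\[
O\Bigl(\frac{m}{\eps^{k-1}}\,\log^{3k+2}\frac{n}{\eps\eta}\Bigr).
\]
\end{theorem}

With integer lengths, no error in the length is needed.

\begin{theorem}\label{thm:exact}
Let $\eps\in(0,1)$ and $W\ge1$, and suppose that the lengths are integers in $[0,W]$. Single-source $\rsp$ with $k$ resources has a deterministic $(1,1+\eps)$-approximate algorithm with running time
\[
O\Bigl(\frac{m}{\eps^{k-1}}\,\log^{k+3}\frac{nW}{\eps}\Bigr).
\]
The same run fills a table that serves all smaller thresholds. For every $t$ and every vector $0\le C'\le C$, the table gives an estimate no larger than the optimum under $C'$, whose witness has costs at most $C'+\eps C$.
\end{theorem}

In both theorems, a witness for any one estimate can be retrieved deterministically in $\Ot(n/\eps)$ time.

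The exponent $k-1$ is the natural one for two reasons. First, on integer costs with thresholds below $1/\eps$, Theorem~\ref{thm:exact} solves $\rsp$ exactly, so a smaller exponent would also beat the dynamic program mentioned above. Second, the table can be forced to contain $\Omega(n/\eps^{k-1})$ distinct numbers (Appendix~\ref{app:size}), so on sparse graphs the time to write it is optimal up to logarithmic factors.

We claim no lower bound for a single threshold vector. For $k=2$, the conditional bound of \cite{KP23} for hop-bounded paths would match Theorem~\ref{thm:exact}, but its hypotheses have been refuted~\cite{AV26}. We also do not obtain exact lengths and strongly polynomial time simultaneously. Finally, our constant factors are very large, namely $2^{\mathrm{poly}(k)}$.

\subsection*{Organization and Presentation}

The proofs are self-contained. Running times count arithmetic operations and comparisons. We round only polynomially bounded numbers, which binary search can do within the stated bounds.
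\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ideas} describes the approach informally.
\item Section~\ref{sec:alg} presents the inner algorithm on which both theorems rest.
\item Section~\ref{sec:analysis} analyzes it and proves Theorem~\ref{thm:exact}.
\item Section~\ref{sec:strong} removes the dependence on $W$ and proves Theorem~\ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Numbers and Vectors.}
Put $d=k-1$. Inequalities and floors apply to vectors coordinatewise. We write $\one$ for the all-ones vector, $\be_1,\dots,\be_k$ for the standard basis, $|\cdot|_1,|\cdot|_2,|\cdot|_\infty$ for the usual norms, and $B$ for the closed Euclidean unit ball of $\IR^k$.

\paragraph{Graphs.}
We assume $2\le n\le m\le n^2$. Paths may repeat vertices, and deleting their cycles increases no resource. The degree $\deg(v)$ counts both incoming and outgoing edges.

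\paragraph{Scaled Costs.}
Let $T\ge2$ be an integer, chosen later. Delete every edge with $c_l(uv)>C_l$ for some $l$, and replace each remaining cost $c_l(uv)$ by $\frac1n\bigl(\lfloor n(T-1)c_l(uv)/C_l\rfloor+1\bigr)$. This has two consequences.
\begin{itemize}
\item[(C1)] A simple path whose original $l$th cost is at most $C'_l$ has scaled cost at most $(T-1)C'_l/C_l+1$. For $C'_l=C_l$ this bound is $T$.
\item[(C2)] The original $l$th cost of any path is at most $C_l/(T-1)$ times its scaled cost.
\end{itemize}
From now on $c=(c_1,\dots,c_d)$ denotes the scaled costs, and $w(uv)=(c(uv),\ell(uv))\in\IR^k_{\ge0}$.

\paragraph{Slots.}
A point $p\in\IR^k$ has \emph{column} $\col(p)=\lfloor(p_1,\dots,p_d)\rfloor$ and \emph{height} $p_k$. A \emph{slot} is a pair $(v,x)$ with $v\in V$ and $x\in\{0,\dots,T\}^d$. For a set $\cD$ of slots, let $\size(\cD)=\sum_{(v,x)\in\cD}(1+\deg(v))$. The set of all slots has size $O(mT^d)$.

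\section{Key Ideas and Motivation}\label{sec:ideas}

This section is informal, and no proof depends on it.

\subsection*{The Trouble with Drift}

We will take $T=\Ot(1/\eps)$, so we can afford only a few paths per slot. Whenever a path is discarded in favor of another, the representative of the optimal path moves by up to one column. These moves accumulate, and we call their sum \emph{drift}. The clocks of \cite{Ash26} can be viewed as making the moves unbiased. The drift is then about $\sqrt T$ columns, which forces $T\approx\eps^{-2}$ in every coordinate. We need polylogarithmic drift.

\subsection*{Turning Drift into Volume}

Call a point \emph{safe} at $v$ if some $(s,v)$-path has weight vector at most that point plus a small slack. Each stored point will carry an ellipsoid around it that consists of safe points. Both are translated together when an edge is crossed.

Two unit balls at a small distance $\mu$ have a nearly convex union. It contains an ellipsoid that is longer by $\Theta(\mu)$ in one direction and thinner by only $O(\mu^2)$ in the others. So if two points with the same ellipsoid drift apart, we obtain a safe ellipsoid of \emph{larger volume}. For each ellipsoid we track the minimizers of $2k$ linear functions. The functions are chosen so that drift of any kind is useful: either two minimizers separate, or all of them move in a direction that brings the center of the ellipsoid closer to the path they represent. In both cases a score, log-volume minus an off-center penalty, grows by a constant. We then restart from the current column with the better ellipsoid. Since the volume is polynomially bounded, there are only logarithmically many restarts.

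Log-volume potentials go back to the ellipsoid method~\cite{Kha79}, and inscribed ellipsoids are grown in a stream in~\cite{MMO24}. Summarizing a point set by its extreme points in fixed directions, after an affine normalization, is the idea of $\eps$-kernels~\cite{AHV04}.

\subsection*{Thinning Out the Ellipsoids}

Points are compared only when they carry the same ellipsoid, and a slot may be reached by many different ellipsoids. We close a slot once logarithmically many have arrived. Any one of them could restart everything that the slot has turned away. A greedy hitting set~\cite{Lov75} therefore lets all closed slots restart using a small constant fraction of the ellipsoids in use. Such a restart lowers the score. However, each gain in score multiplies the number of distinct ellipsoids by only a constant, so the losses must be far rarer than the gains.

\section{The Algorithm}\label{sec:alg}

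The inner algorithm receives a nonempty set $\cD$ of slots, a height bound $H$, and a set $\cS$ of \emph{starts}. A start is a pair $(v,(x,y))$ with $(v,x)\in\cD$ and $0\le y\le H$. A point is \emph{reachable at $v$} if it equals $p+w(P)$ for a start $(u,p)$ and a $(u,v)$-path $P$. For Theorem~\ref{thm:exact} one may think of $\cD$ as all slots and of $(s,0)$ as the only start.

\begin{lemma}\label{lem:inner}
Let $N\ge\max(n,T,H)$. There is an integer $\Delta=O(\log N)$, depending only on $k$ and $N$, for which the following holds. In $O(\size(\cD)\log^4N+|\cS|\log N)$ time, the inner algorithm computes a function $F:\cD\to[0,H]\cup\{\infty\}$ with two properties.
\begin{itemize}
\item \emph{(Soundness)} If $F(v,x)<\infty$, then some point reachable at $v$ is at most $(x+\Delta\one,\,F(v,x)+\frac12)$.
\item \emph{(Completeness)} Let $(v_0,q_0)$ be a start, let $v_0,\dots,v_K$ be a path, and let $q_\lambda=q_0+w(v_0,\dots,v_\lambda)$. Let $X_\lambda$ be the set of non-negative integer vectors $x$ with $\col(q_\lambda)-\Delta\one\le x\le\col(q_\lambda)$. Suppose that $\{v_\lambda\}\times X_\lambda\subseteq\cD$ for all $\lambda$ and that $q_K$ has height at most $H$. Then $F(v_K,x)$ is at most the height of $q_K$ for some $x\in X_K$.
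\end{itemize}
\end{lemma}

\paragraph{Parameters.}
The following constants depend only on $k$:
\begin{gather*}
A=16k^2,\qquad \mu=\frac{1}{10^6kA^5},\qquad \nu=\frac{\mu}{32kA},\qquad \gamma=\frac{\mu}{64k},\qquad \rho=40A^2\mu,\qquad \kappa=\frac{k\mu}{\nu},\\
J=32A^2\kappa,\qquad Q=\lceil 2k/\rho+1\rceil^{2k}+1,\qquad \Lambda=\lceil 2k^2/\gamma\rceil,\qquad \theta=\tfrac12(2Q)^{-\Lambda}.
\end{gather*}
They satisfy $\rho\le\frac1{10}$, $4A\rho^2\le\gamma$ and $A\nu=2\gamma$, and both $\kappa$ and $J$ are integers. We also set $r=\lceil1+\log_2|\cD|\rceil/\theta=O(\log N)$.

\paragraph{Shapes.}
A \emph{shape} is a pair $\sigma=(M,o)$, where $M$ is an invertible $k\times k$ matrix and $|o|_2\le\frac12$. It describes the ellipsoid $\cE_\sigma=M(o+B)$, which contains $\frac12MB$. Its \emph{score}, norm and gradient are
\[
\Phi(\sigma)=k\ln|\det M|-A|o|_2^2,\qquad \ns{p}=|M^{-1}p|_1,\qquad g_\sigma(p)=2A\langle o,M^{-1}p\rangle .
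\]
Its $2k$ \emph{probes} are the linear functions $a(p)=g_\sigma(p)\pm\frac18(M^{-1}p)_l$ for $1\le l\le k$. The \emph{gain} of two vectors is
\[
\Gamma_\sigma(p,q)=\tfrac12\ns{p-q}-\tfrac12g_\sigma(p+q).
\]

New shapes arise in two ways. The first is $\half(\sigma)=(M/2,0)$. The second applies when $|o|_2\le\frac14$ and $\ns p,\ns q\le\rho$. Round each coordinate of $M^{-1}p$ and $M^{-1}q$ toward zero to a multiple of $\rho^2/k$, obtaining $\bar p$ and $\bar q$. Put $\chi=(\bar p+\bar q)/2$ and $\tau=(\bar p-\bar q)/2$, and define
\[
S=(1-2\rho^2)\Bigl(I+\frac{\tau\tau^{\top}}{|\tau|_1}\Bigr),\qquad \merge(\sigma,p,q)=\bigl(MS,\ S^{-1}(o+\chi)\bigr).
\]
If $\tau=0$, fractions with denominator $|\tau|_1$ are read as zero. Because of the rounding, the two operations produce at most $Q$ different shapes from a given $\sigma$.

\paragraph{Ready Shapes.}
A shape is \emph{ready} if it satisfies the three conditions below. Otherwise, the first failing condition determines its \emph{repair}. Write $u_l=\mu\be_l/\ns{\be_l}$.
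\begin{itemize}
\item[(R1)] $|o|_2\le\frac14$. If this fails, the repair is $\half(\sigma)$.
\item[(R2)] $\ns{\be_l}\le\nu/k$ for all $l\le d$. If this fails for $l$, the repair is $\merge(\sigma,u_l,-u_l)$.
\item[(R3)] $g_\sigma(\be_l)\ge\frac12\ns{\be_l}$ for all $l\le k$. If this fails for $l$, the repair is $\merge(\sigma,u_l,0)$.
\end{itemize}
For a ready shape put $h_\sigma=\nu/(k\ns{\be_k})$. The \emph{cells} of $\sigma$ are the boxes $b+[0,1)^d\times[0,h_\sigma)$, where the \emph{corner} $b=(x,y)$ has $x$ integral and $y$ a multiple of $h_\sigma$. Cells of different shapes are regarded as different.

\paragraph{Inner Algorithm.}
The work is divided into \emph{rounds} indexed by pairs $(i,j)$, where $i$ counts gains and $j$ counts thinnings. A round receives \emph{seeds} $(v,(x,y),\sigma)$ with $(v,x)\in\cD$, and it sends seeds to rounds $(i+1,j)$ and $(i,j+1)$. Within a round, cells exchange \emph{packets}. A packet $(v,(z_a)_a)$ consists of a vertex and one point $z_a$ for each probe $a$ of the shape.

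\begin{tbox}
\algname{Inner Algorithm}
Set $F\equiv\infty$. Send $(v,p,(I/2,0))$ to round $(0,0)$ for each start $(v,p)$. Run the rounds that receive seeds in order of increasing $i+j$. Round $(i,j)$ is as follows.
\begin{enumerate}
\item Discard the seeds of height above $H$, and keep only one lowest seed in each slot. Give every slot the \emph{ceiling} $\infty$.
\item For each kept seed $(v,p,\sigma)$: if $\sigma$ is ready, put the packet $(v,(p,\dots,p))$ in the cell of $\sigma$ containing $p$. Otherwise send the seed to round $(i+1,j)$, with $\sigma$ replaced by its repair.
\item Process the cells that hold packets and whose corner $(x,y)$ has $y\le H$, in lexicographic order of $(y,x)$. The cells of all shapes share one queue, with ties broken arbitrarily.
\item Each slot declared \emph{crowded} in this round was visited in it by exactly $r$ shapes. Choose a set of shapes containing a visitor of every crowded slot, by repeatedly taking a shape that visits the most slots not yet served. For each crowded slot $(v,x)$, with ceiling $y$ and a chosen visitor $\sigma$, send $(v,(x,y),\half(\sigma))$ to round $(i,j+1)$.
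\end{enumerate}
\end{tbox}

\begin{tbox}
\algname{Processing the Cell of $\sigma$ with Corner $b=(x,y)$}
\begin{enumerate}
\item Call $v$ \emph{open} if $(v,x)\in\cD$ and the ceiling of $(v,x)$ exceeds $y$. Discard the packets at vertices that are not open.
\item Give each edge $uv$ the weight $\ns{w(uv)}$. Let $Y$ be the set of vertices within distance $\nu$ from the vertices of the packets, in the subgraph induced by the open vertices.
\item For each probe $a$, run Dijkstra's algorithm in $G[Y]$ with edge weights $a(w(uv))$. For each $v\in Y$, this finds a \emph{label} $z_a(v)$ minimizing $a$ among the points $z_a+w(P)$, where $(u,(z_a)_a)$ is a packet of the cell and $P$ is a $(u,v)$-path in $G[Y]$.
\item For each $v\in Y$, the shape $\sigma$ \emph{visits} the slot $(v,x)$ as follows.
\begin{enumerate}
\item Set $F(v,x)\gets\min(F(v,x),y)$.
\item Let $b^+=(x,y+Jh_\sigma)$ and let $z$ be any label of $v$. Send the seed $(v,b^+,\merge(\sigma,z-b^+,z-b^+))$ to round $(i+1,j)$. Lower the ceiling of $(v,x)$ to $y+Jh_\sigma$ if it is higher.
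\item If $r$ different shapes have now visited $(v,x)$ in this round, declare the slot crowded and set its ceiling to $y$.
\item If two labels $z,z'$ of $v$, possibly equal, have $\Gamma_\sigma(z-b,z'-b)\ge2\gamma$, then for one such pair send $(v,b,\merge(\sigma,z-b,z'-b))$ to round $(i+1,j)$.
\item If $\ns{z_a(v)-b}<\mu$ for all $a$, then for each edge $vv'$ put the packet $(v',(z_a(v)+w(vv'))_a)$ in every \emph{other} cell of $\sigma$ that meets the current cell translated by $w(vv')$.
\end{enumerate}
\end{enumerate}
\end{tbox}

Below, steps (a)--(e) always refer to a visit. Step (e) creates at most $2^k$ packets per edge. Since $w\ge0$, they go to cells that come later in the queue, so no cell is processed twice in a round.

\section{Analysis}\label{sec:analysis}

We begin with the geometry. We then bound the number of rounds and prove the two properties of Lemma~\ref{lem:inner}.

\subsection*{Geometry of Shapes}

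\begin{lemma}[Merging]\label{lem:merge}
Let $\sigma=(M,o)$ with $|o|_2\le\frac14$, and let $\ns p,\ns q\le\rho$. Then $\sigma'=\merge(\sigma,p,q)$ is a shape, and
\[
\cE_{\sigma'}\subseteq(p+\cE_\sigma)\cup(q+\cE_\sigma),\qquad \Phi(\sigma')\ge\Phi(\sigma)+\Gamma_\sigma(p,q)-\gamma .
\]
\end{lemma}
\begin{proof}
After applying $M^{-1}$ we may assume $M=I$. We have $|p-\bar p|_1,|q-\bar q|_1\le\rho^2$ and $|\chi|_1,|\tau|_1\le\rho$.

\underline{Containment}: Here $\cE_{\sigma'}=o+\chi+SB$. A point of $SB$ has the form $\xi+\lambda\tau$, where $|\xi|_2\le1-2\rho^2$ and $\lambda=\langle\tau,\xi\rangle/|\tau|_1$. Exchanging $p$ and $q$ negates $\tau$, so assume $\langle\tau,\xi\rangle\ge0$. Then $0\le\lambda\le1$, and
\[
|\xi+\lambda\tau-\tau|_2^2=|\xi|_2^2-2(1-\lambda)\langle\tau,\xi\rangle+(1-\lambda)^2|\tau|_2^2\le(1-2\rho^2)^2+\rho^2\le(1-\rho^2)^2 .
\]
Thus $\chi+\xi+\lambda\tau$ is within Euclidean distance $1-\rho^2$ of $\chi+\tau=\bar p$, and so it lies in $p+B$.

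\underline{Volume}: Since $|\tau|_2^2\ge|\tau|_1^2/k$, we have $\det S\ge(1-2\rho^2)^k(1+|\tau|_1/k)$. Therefore
\[
k\ln\det S\ge|\tau|_1-4k^2\rho^2\ge\tfrac12|p-q|_1-(4k^2+1)\rho^2 .
\]

\underline{Offset}: The matrix $S$ is symmetric with eigenvalues at least $1-2\rho^2$, and $|o+\chi|_2\le0.35$. Hence $o'=S^{-1}(o+\chi)$ satisfies $|o'|_2\le\frac12$ and
\[
|o'|_2^2\le(1+5\rho^2)|o+\chi|_2^2\le|o+\chi|_2^2+\rho^2\le|o|_2^2+\langle o,p+q\rangle+3\rho^2 .
\]
As $A\langle o,p+q\rangle=\frac12g_\sigma(p+q)$, the score grows by at least $\Gamma_\sigma(p,q)-(4k^2+1+3A)\rho^2$. The last term is at most $4A\rho^2\le\gamma$.
\end{proof}

The next lemma is the reason for our choice of probes. If the origin is matched in every probe by points that do not all stay close to it, then there is a gain.

\begin{lemma}[Drift]\label{lem:drift}
Suppose that for each probe $a$ of $\sigma$ we have a point $z_a$ with $a(z_a)\le2\gamma$, and that $\max_a\ns{z_a}\ge\mu$. Then $\Gamma_\sigma(z_a,z_{a'})\ge2\gamma$ for some probes $a,a'$, possibly equal.
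\end{lemma}
\begin{proof}
Assume again $M=I$. Let $R=\max_a|z_a|_\infty$, so that $R\ge\mu/k=64\gamma$. Every probe differs from $g_\sigma$ by one eighth of a coordinate, so $g_\sigma(z_a)\le2\gamma+R/8$ for all $a$.

Choose a point $z$ among the $z_a$, a coordinate $l$ and a sign $\varsigma$ with $\varsigma z_l=R$. Let $z'$ be the point belonging to the probe $p\mapsto g_\sigma(p)+\frac{\varsigma}{8}p_l$.
\begin{itemize}
\item If $\varsigma z'_l\ge R/2$, then $\Gamma_\sigma(z',z')=-g_\sigma(z')\ge R/16-2\gamma\ge2\gamma$.
\item Otherwise $|z-z'|_1\ge R/2$, and $\Gamma_\sigma(z,z')\ge R/4-(2\gamma+R/8)\ge2\gamma$.\qedhere
\end{itemize}
\end{proof}

\begin{observation}\label{obs:ready}
Let $\sigma$ be ready and let $a$ be one of its probes.
\begin{enumerate}
\item[(i)] $|g_\sigma(p)|\le\frac A2\ns p$ and $|a(p)|\le A\ns p$ for all $p$.
\item[(ii)] $g_\sigma(p)\ge\frac12\ns p$ and $a(p)\ge\frac13\ns p$ for all $p\ge0$.
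\item[(iii)] If $|p_l|\le1$ for $l\le d$ and $|p_k|\le h_\sigma$, then $\ns p\le\sum_l|p_l|\,\ns{\be_l}\le\nu$.
\end{enumerate}
\end{observation}
\begin{proof}
We have $|a(p)-g_\sigma(p)|\le\frac18\ns p$. Part (i) then follows from (R1). For $p\ge0$, (R3) gives $g_\sigma(p)\ge\frac12\sum_lp_l\ns{\be_l}\ge\frac12\ns p$, which yields (ii). Part (iii) follows from (R2) and the definition of $h_\sigma$.
\end{proof}

By (ii), all runs of Dijkstra's algorithm have non-negative edge weights. We next check that every call to $\merge$ is legal and profitable.

\begin{lemma}\label{lem:score}
Every label $z$ computed in a cell with corner $b$ satisfies $\ns{z-b}\le16A\mu$. Every call to $\merge$ meets the hypotheses of Lemma~\ref{lem:merge}. A shape derived from $\sigma$ has score at least $\Phi(\sigma)+\gamma$ if it is sent to round $(i+1,j)$, and at least $\Phi(\sigma)-k^2$ if it is sent to round $(i,j+1)$.
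\end{lemma}
\begin{proof}
\underline{Labels}: Every point of a packet is within $2\mu$ of the corner of its cell in the norm $\ns\cdot$. For a packet made from a seed, this is Observation~\ref{obs:ready}(iii). For a packet sent from corner $b$ to corner $b'$ along $vv'$, the same observation gives $\ns{b+w(vv')-b'}\le\nu$, so the distance is at most $\mu+\nu$.

Let $v\in Y$. The path that puts $v$ in $Y$ lies in $G[Y]$, so $a(z_a(v)-b)\le A(2\mu+\nu)\le3A\mu$. Write $z_a(v)=z+w(P)$ with $z$ taken from a packet. Then $a(z-b)\ge-2A\mu$, so $\ns{w(P)}\le3a(w(P))\le15A\mu$. Hence $\ns{z_a(v)-b}\le15A\mu+2\mu\le16A\mu$.

\underline{Merges}: Every shape passed to $\merge$ satisfies (R1). By Lemma~\ref{lem:merge}, it suffices to show that the arguments have norm at most $\rho$ and gain at least $2\gamma$.
\begin{itemize}
\item In step (d), this follows from the bound on labels and the test made there.
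\item In step (b), $\ns{b^+-b}=J\nu/k=32A^2\mu$, so $\ns{z-b^+}\le\rho$. The gain is $g_\sigma(b^+-b)-g_\sigma(z-b)\ge16A^2\mu-8A^2\mu$, by Observation~\ref{obs:ready}.
\item In the repair of (R2), the arguments have norm $\mu$ and the gain is $\mu$.
\item In the repair of (R3), $g_\sigma(u_l)<\mu/2$, so the gain is at least $\mu/4$.
\end{itemize}

\underline{Halving}: We have $\Phi(\half(\sigma))-\Phi(\sigma)=A|o|_2^2-k^2\ln2$. This is always at least $-k^2$. When (R1) fails, it is at least $k^2(1-\ln2)\ge\gamma$.
\end{proof}

\subsection*{Soundness}

Let $U_v^i$ be the set of points $p$ such that some point reachable at $v$ is at most $p+(\kappa(i+1)\one,\frac12)$. These sets are closed under increasing coordinates. They also satisfy $U^i_v\subseteq U^{i+1}_v$ and $U_u^i+w(uv)\subseteq U_v^i$.

\begin{lemma}\label{lem:sound}
In round $(i,j)$, every seed $(v,p,\sigma)$ satisfies $p+\cE_\sigma\subseteq U_v^i$. Whenever $\sigma$ visits a slot of $v$ from the cell with corner $b$, we have $b+\cE_{\half(\sigma)}\subseteq U_v^i$, and in particular $b\in U_v^i$.
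\end{lemma}
\begin{proof}
We use induction on $i+j$. The seeds of round $(0,0)$ are reachable points with ellipsoid $\frac12B$, so the claim holds for them. Suppose it holds for the seeds of round $(i,j)$.

Every label $z$ of $v$ is the position of a seed of shape $\sigma$ plus the weight of a path from that seed's vertex to $v$. Hence $z+\cE_\sigma\subseteq U_v^i$. Since $|o|_2\le\frac14$ and $|M^{-1}(b-z)|_2\le16A\mu\le\frac14$, we get $b+\frac12MB\subseteq z+\cE_\sigma$. This is the claim about visits.

It remains to check the outgoing seeds. For those of steps (b) and (d), Lemma~\ref{lem:merge} places the new ellipsoid inside $(z+\cE_\sigma)\cup(z'+\cE_\sigma)$ for labels $z,z'$. The seed of a crowded slot is at least as high as the corner from which its chosen shape visited, so the claim about visits applies. The repair of (R1) only shrinks the ellipsoid. The other repairs use the translates of $p+\cE_\sigma$ by $0$ and $u_l$, which lie in $U_v^i$, and by $-u_l$. The last one is used only when $l\le d$ and $\ns{\be_l}>\nu/k$. In that case $u_l\le\kappa\be_l$, so the translate lies in $U_v^{i+1}$.
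\end{proof}

\subsection*{Counting Rounds}

Call a round \emph{nonempty} if it keeps a seed.

\begin{lemma}\label{lem:rounds}
Every nonempty round $(i,j)$ has $j\le i=O(\log N)$.
\end{lemma}
\begin{proof}
Let $f_{i,j}$ be the number of distinct shapes among the seeds kept in round $(i,j)$. If the round has a crowded slot, then $f_{i,j}\ge r$. By averaging, each greedy choice serves at least an $r/f_{i,j}$ fraction of the remaining crowded slots. So at most $1+(f_{i,j}/r)\ln|\cD|\le\theta f_{i,j}$ shapes are chosen. It follows that
\[
f_{0,0}\le1,\qquad f_{i,j}\le Qf_{i-1,j}+\theta f_{i,j-1}\quad\text{for }(i,j)\ne(0,0),
\]
where terms with a negative index are zero. By induction, $f_{i,j}\le(2Q)^i(2\theta)^j=(2Q)^{i-\Lambda j}$. A nonempty round therefore has $j\le i/\Lambda$. By Lemma~\ref{lem:score}, each of its seeds $(v,p,\sigma)$ has
\[
\Phi(\sigma)\ge-k^2\ln2+\gamma i-k^2j\ge\gamma i/2-k^2 .
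\]

For an upper bound, take a kept seed, so that $p\le N\one$. Reachable points are non-negative, so by Lemma~\ref{lem:sound} all coordinates on $p+\frac12MB$ are at least $-\kappa(i+1)$. Every row of $M$ thus has Euclidean norm at most $2N+2\kappa(i+1)$. Hadamard's inequality gives $\Phi(\sigma)\le k^2\ln(2N+2\kappa(i+1))$. The two bounds together force $i=O(\log N)$.
\end{proof}

We now fix an integer $\Delta=O(\log N)$ that is at least $\kappa(i+1)$ for every $i$ allowed by this bound. Then also $\Delta\ge i+j$ in every nonempty round.

\subsection*{Completeness}

\begin{lemma}\label{lem:complete}
The function $F$ has the completeness property of Lemma~\ref{lem:inner}.
\end{lemma}
\begin{proof}
Say that a seed of round $(i,j)$ \emph{shadows} the path if it has the form $(v_\lambda,p,\sigma)$, where $p\le q_\lambda$ and each of the first $d$ coordinates of $q_\lambda-p$ is at most $i+j$. The seed made from $(v_0,q_0)$ shadows the path. A shadowing seed has height at most $H$, so it can be discarded only in favor of a seed that is no higher and lies in the same slot. That seed shadows the path too.

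By Lemma~\ref{lem:rounds}, we may pick a kept shadowing seed $(v_{\lambda_0},p,\sigma)$ whose round $(i,j)$ maximizes $i+j$. Its shape is ready, since otherwise the repaired seed would shadow the path in round $(i+1,j)$. For $\lambda\ge\lambda_0$, put $p_\lambda=p+q_\lambda-q_{\lambda_0}$. Then $0\le p_\lambda\le q_\lambda$ and $\col(p_\lambda)\in X_\lambda$. Maximality gives the following.
\begin{quote}
$(*)$ Round $(i,j)$ sends no seed to the slot $(v_\lambda,\col(p_\lambda))$ whose height is at most that of $p_\lambda$.
\end{quote}
Indeed, such a seed would be at most $p_\lambda$ and within $1$ of it in each cost coordinate, so it would shadow the path in a later round.

Whenever a ceiling is lowered, a seed is sent to that slot at the new height, either at once or at the end of the round. By $(*)$, the ceiling of $(v_\lambda,\col(p_\lambda))$ therefore stays above the height of $p_\lambda$. So $v_\lambda$ is open if the cell of $\sigma$ containing $p_\lambda$ is processed.

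Split $\lambda_0,\dots,K$ into maximal runs of indices for which $p_\lambda$ lies in the same cell of $\sigma$. We claim that if $\lambda$ is the first index of a run, then its cell receives a packet $(v_\lambda,(z_a)_a)$ with $a(z_a)\le a(p_\lambda)$ for all probes $a$. For the first run, the seed supplies this packet.

Suppose the claim holds for a run, and let $b$ be the corner of its cell. The height of $b$ is at most $H$, so the cell is processed. The edges inside the run have non-negative weight vectors, and their sum is the difference of two points of the cell. By Observation~\ref{obs:ready}(iii),
\[
\sum_{uv}\ns{w(uv)}\le\sum_{l}\Bigl(\sum_{uv}w_l(uv)\Bigr)\ns{\be_l}\le\nu ,
\]
where $uv$ ranges over these edges. All vertices of the run thus belong to $Y$. Consequently, for the last index $\lambda$ of the run,
\[
a(z_a(v_\lambda))\le a(p_\lambda)\quad\text{and hence}\quad a(z_a(v_\lambda)-b)\le A\ns{p_\lambda-b}\le A\nu=2\gamma\qquad\text{for all }a .
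\]
If some label of $v_\lambda$ were at distance at least $\mu$ from $b$, then by Lemma~\ref{lem:drift} step (d) would send a seed at $b$, contradicting $(*)$. So the condition of step (e) holds. If $\lambda<K$, that step delivers the required packet to the cell of $p_{\lambda+1}$. This proves the claim.

In the last run, the slot $(v_K,\col(p_K))$ is visited from the cell containing $p_K$. Step (a) then makes its value at most the height of $p_K$, which is at most the height of $q_K$.
\end{proof}

\subsection*{Putting Everything Together}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
\underline{Correctness}: Completeness is Lemma~\ref{lem:complete}. If $F(v,x)=y<\infty$, then $(x,y)\in U_v^i$ for some nonempty round $(i,j)$, by Lemma~\ref{lem:sound}. Since $\kappa(i+1)\le\Delta$, soundness follows.

\underline{Time Complexity}: Fix a round and a slot. Cells are processed in order of non-decreasing height, so the slot is never visited after it becomes crowded. At most $r$ shapes therefore visit it. If $\sigma$ first visits at height $y$, then by step (b) all its visits occur at distinct multiples of $h_\sigma$ in $[y,y+Jh_\sigma)$. So the slot is visited at most $rJ=O(\log N)$ times.

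The searches in a cell scan only the edges leaving $Y$, and each visit to a slot of $v$ creates $O(1)$ seeds and $O(\deg(v))$ packets. Using heaps and balanced search trees, each edge scan, seed and packet takes $O(\log N)$ time. The greedy selection takes $O(r|\cD|\log N)$ time. A round thus takes $O(\size(\cD)\log^2N)$ time, and there are $O(\log^2N)$ rounds by Lemma~\ref{lem:rounds}.
\end{proof}

\paragraph{Path Retrieval.}
The proof of Lemma~\ref{lem:sound} is constructive. Let each label and packet point remember its predecessor. Let each seed remember the one or two shifted ellipsoids of the previous round that cover its own. To find a witness for a visit, start with the corner $b$, which lies in the ellipsoid of a label, and follow these pointers backward. At an edge, subtract its weight from the current point. At a seed, pick a covering ellipsoid that contains the current point and undo its shift. We end at a start, having traced the path promised by soundness. The time is linear in the number of edges traced, plus $O(\log N)$. Scaled costs are at least $1/n$, so the path has at most $n(T+\Delta)$ edges.

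\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:inner} to all slots, with the single start $(s,0)$, $H=nW$ and $N=\max(T,H)$. Choose $T=O(\eps^{-1}\log(nW/\eps))$ so that $\Delta+1\le\eps(T-1)$. By prefix minima, compute the table
\[
D(t,x)=\bigl\lfloor\tfrac12+\min\nolimits_{x'\le x}F(t,x')\bigr\rfloor .
\]
The total time is $O(mT^d\log^4N)$, which is the claimed bound.

For thresholds $C'\le C$, answer with $D(t,x)$, where $x_l=\lfloor(T-1)C'_l/C_l\rfloor+1$. By (C1), the weight of an optimal simple path has column at most $x$. Its length is an integer not exceeding $H$, so by completeness $D(t,x)$ is at most this length. If $D(t,x)$ is finite, soundness gives a path with scaled costs at most $x+\Delta\one$ whose length, being an integer, is at most $D(t,x)$. By (C2), its original $l$th cost is at most $C'_l+(\Delta+1)C_l/(T-1)\le C'_l+\eps C_l$.
\end{proof}

\section{Removing the Aspect Ratio}\label{sec:strong}

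For real lengths we could guess the scale of the answer and round, but there may be too many scales to process every slot at each of them. We first locate the scale of every slot within a polynomial factor. Each slot then takes part in only logarithmically many scales. The first step is a simultaneous binary search, adapted from the divide-and-conquer algorithms for offline incremental shortest paths in \cite{GK25,MMNNS25}.

Put $H=n/\eta+n$ and $N=\max(T,H)$, and let $\Delta$ be as in Lemma~\ref{lem:inner}. The \emph{slot of} an $(s,v)$-path $P$ is $(v,\lfloor c(P)\rfloor)$. Both steps use the following local form of the inner algorithm.

\begin{lemma}\label{lem:local}
Let $\cX$ be a set of \emph{active} slots. Let some other slots, including all slots of $s$, be \emph{settled}. Let $G'$ be a subgraph of $G$ with lengths $\ell'$ in $[0,H]$. Suppose that testing whether a slot is settled, testing whether an edge is in $G'$, and evaluating $\ell'$ each take $O(\log N)$ time. Then in $O(\size(\cX)\log^{d+4}N)$ time we can compute $F^*:\cX\to[0,H]\cup\{\infty\}$ such that:
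\begin{enumerate}
\item[(i)] Let $P$ be a path from $s$ in $G'$ with $\ell'(P)\le H$, whose slot $(v,x)$ is active. If every prefix of $P$ has an active or settled slot, then $F^*(v,x)\le\ell'(P)$.
\item[(ii)] If $F^*(v,x)<\infty$, then there are a settled slot $(u,x')$ and a $(u,v)$-path $P$ in $G'$ with $x'+c(P)\le x+(\Delta+1)\one$ and $\ell'(P)\le F^*(v,x)+\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{window} of $(v,x)$ consists of the slots $(v,\tilde x)$ with $x-(\Delta+1)\one\le\tilde x\le x$. Let $\cD$ be the union of the windows of the active slots, so $\size(\cD)=O(\size(\cX)\log^dN)$. For each active $(v,x)$ and each edge $uv$ of $G'$, create the start $(v,(x,\ell'(uv)))$ if some settled slot $(u,x')$ has $|x'+c(uv)-x|_\infty<1$. There are at most $2^d$ vectors $x'$ to test. Run the inner algorithm on $G'$ with weights $(c,\ell')$. It reads only edges leaving vertices that occur in $\cD$. Let $F^*(v,x)$ be the minimum of $F$ over the window of $(v,x)$.

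Part (ii) follows from soundness by prepending the edge that created the start. For (i), take the longest prefix of $P$ with a settled slot. It exists because $(s,0)$ is settled, and all longer prefixes have active slots. The next edge of $P$ creates a start. Follow the rest of $P$ from that start. In each coordinate, the columns encountered are at most those of the corresponding prefixes of $P$, and are smaller by at most $1$. So the slots required by completeness lie in the windows of these prefixes, and completeness gives (i).
\end{proof}

\paragraph{Locating the Scales.}
The \emph{bottleneck} of a path is the largest length of its edges, or $0$ if it has none. Let $\psi=\lceil\log_2(m+1)\rceil$.

\begin{lemma}\label{lem:bottleneck}
In $O(mT^d\log^{d+5}N)$ time we can assign to every slot a value $\beta(v,x)\in[0,\infty]$, with $\beta(s,x)=0$, such that:
\begin{enumerate}
\item[(i)] Every path from $s$ with slot $(v,x)$ has bottleneck at least $\beta(v,x)$.
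\item[(ii)] If $\beta(v,x)<\infty$, then some $(s,v)$-path has bottleneck at most $\beta(v,x)$ and costs at most $x+\psi(\Delta+1)\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the edges $1,\dots,m$ in order of non-decreasing length. The \emph{rank} of a path is the largest number of its edges, or $0$ if it has none. Each slot $(v,x)$ with $v\ne s$ holds an integer interval $[\alpha,\omega]$, initially $[1,2^\psi]$. In each of $\psi$ phases, every slot moves to one half of its interval. Between phases, any two intervals are thus equal or disjoint. After $\varphi$ phases, the following invariants will hold for each such slot.
\begin{itemize}
\item Every path from $s$ with slot $(v,x)$ has rank at least $\alpha$.
\item If $\omega<2^\psi$, then some $(s,v)$-path has rank at most $\omega$ and costs at most $x+\varphi(\Delta+1)\one$.
\end{itemize}
Both hold initially. In a phase, consider each interval $[\alpha,\omega]$ held by some slot, and let $[\alpha,\xi]$ be its lower half. The slots holding this interval are active. The slots holding lower intervals at the beginning of the phase are settled, as are the slots of $s$. Let $G'$ consist of the edges numbered at most $\xi$, with $\ell'\equiv0$, and apply Lemma~\ref{lem:local}. An active slot moves to the lower half if $F^*$ is finite there, and to the upper half otherwise.

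A slot that moves down keeps the first invariant, since $\alpha$ is unchanged. It gets the second from Lemma~\ref{lem:local}(ii) and the second invariant of the settled slot, with the empty path used for slots of $s$. A slot that moves up keeps the second invariant. Suppose it were the slot of a path of rank at most $\xi$. By the first invariant, every prefix of this path has an active or settled slot. Lemma~\ref{lem:local}(i) would then make $F^*$ finite, a contradiction. So the first invariant is kept as well.

At the end, $\alpha=\omega$. Set $\beta(v,x)=\infty$ if $\omega=2^\psi$, and otherwise let $\beta(v,x)$ be the length of edge number $\min(\omega,m)$. The invariants give (i) and (ii). In each phase the active sets are disjoint, which gives the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We obtain the length factor $1+12\eta$, and replacing $\eta$ by $\eta/12$ finishes the proof. Choose $T=O(\eps^{-1}\log^2(n/(\eps\eta)))$ so that $(\psi+1)(\Delta+1)+1\le\eps(T-1)$, and compute $\beta$.

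\underline{Scales}: Sort the numbers $2^j\ell(uv)$, for edges with $\ell(uv)>0$ and $0\le j\le\lceil\log_2n\rceil$, in decreasing order. Keep the first, and afterward keep a number whenever it is at most half of the last one kept. The kept numbers are the \emph{scales}. If a simple path has length $\ell^*>0$, then its bottleneck lies in $[\ell^*/n,\ell^*]$. So one of the sorted numbers lies in $[\ell^*,2\ell^*]$, and some scale lies in $[\ell^*,4\ell^*]$.

\underline{Estimates}: Every slot $(t,x)$ proposes the value $n\beta(t,x)$ for $t$. In addition, for each scale $L$, put $\delta=\eta L/n$ and apply Lemma~\ref{lem:local} as follows. Slots with $\beta\le\delta$ are settled, and slots with $\delta<\beta\le L$ are active. The graph $G'$ consists of the edges of length at most $L$, with $\ell'(uv)=\lceil\ell(uv)/\delta\rceil$. Each active slot $(t,x)$ proposes $\delta(F^*(t,x)+n+1)$. The estimate $D(t)$ is the least proposal for $t$.

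\underline{Soundness}: By Lemma~\ref{lem:bottleneck}(ii), a slot with finite $\beta$ has a path whose length, after cycles are deleted, is at most $n\beta$. This witnesses the first kind of proposal. For the second kind, take the path of Lemma~\ref{lem:local}(ii), whose length is at most $\delta(F^*+\frac12)$. Prepend the simple path of its settled slot, whose length is at most $n\delta$. In both cases the scaled costs are at most $T+(\psi+1)(\Delta+1)\le(1+\eps)(T-1)$. By (C2), the original costs are at most $(1+\eps)C$. A witness is retrieved by tracing back through at most $\psi+1$ calls to the inner algorithm and deleting cycles.

\underline{Completeness}: Let $P$ be an optimal simple $(s,t)$-path, of length $\ell^*$. By (C1), it has a slot $(t,x)$ with $x\le T\one$. If $\ell^*=0$, then $\beta(t,x)=0$ and $D(t)=0$. Otherwise take a scale $L\in[\ell^*,4\ell^*]$. By Lemma~\ref{lem:bottleneck}(i), every prefix of $P$ has a slot with $\beta\le L$, which is active or settled at this scale. If $(t,x)$ is settled, then $D(t)\le n\delta\le4\eta\ell^*$. If it is active, then $\ell'(P)\le\ell^*/\delta+n\le H$, and Lemma~\ref{lem:local}(i) gives
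\[
D(t)\le\ell^*+\delta(2n+1)\le\ell^*+3\eta L\le(1+12\eta)\ell^* .
\]

\underline{Time Complexity}: A slot is active only at scales $L\in[\beta,n\beta/\eta)$. Consecutive scales differ by a factor of at least $2$, so there are $O(\log(n/\eta))$ such scales, and binary search finds them. The total time is therefore $O(mT^d\log^{d+5}N)$. Substituting $T$ and $d=k-1$ gives the claimed bound.
\end{proof}

\appendix
\section{The Size of the Table}\label{app:size}

\begin{observation}
There are instances with $O(n+\log(1/\eps))$ vertices and edges, and integer lengths at most $n/\eps^{k-1}$, on which every table with the guarantee of Theorem~\ref{thm:exact} contains $\Omega(n/\eps^{k-1})$ distinct numbers.
\end{observation}
\begin{proof}
Let all thresholds be $1$, and let $q$ be the largest power of two below $1/\eps$. Starting at $s$, chain together one two-way choice for each $l\le d$ and each $0\le j<\log_2q$. One branch has $l$th cost $2^j/q$, the other has length $2^jq^{l-1}$, and all their other weights are zero. Join the end of the chain to targets $t_0,\dots,t_{n-1}$, giving the edge to $t_i$ length $iq^d$ and cost zero.

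The $(s,t_i)$-paths correspond to the vectors $x\in\{0,\dots,q-1\}^d$. The path for $x$ has costs $x/q$ and length $iq^d+\sum_l(q-1-x_l)q^{l-1}$, and these $nq^d$ lengths are all different. Under the thresholds $C'=x/q$, the path for $x$ is optimal. Since $\eps<1/q$, every path with costs at most $C'+\eps\one$ already has costs at most $C'$. So the estimate must equal the length of the path for $x$.
\end{proof}

\end{document}
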